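\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hmargin=2cm,bmargin=2cm,tmargin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\sech}{sech}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vy}{\mathbf{y}}

\title[A short construction of edge-localized states]
{A short construction of edge-localized states \\ on quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berkolaiko, Marzuola and
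Pelinovsky that, in the limit of large mass, every bounded edge of a
quantum graph carries a positive, single-peaked, exponentially localized
stationary state of the focusing cubic nonlinear Schr\"odinger equation.
The proof uses the maximum principle, one substitution in a time integral,
and the contraction principle. Elliptic functions and scattering theory
are not needed. We also obtain uniqueness and an asymptotic formula for the
energy in terms of the mass, from which the edge of smallest energy is read
off. Two examples show that the previously stated rule for finding this
edge needs an extra hypothesis when some loop is incident to exactly two
edges.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a connected metric graph with finitely many edges, each a
segment or a half-line. Stationary states of the focusing cubic nonlinear
Schr\"odinger (NLS) equation on $\Gamma$, with frequency $-\mu^2$, solve
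\begin{equation}\label{eq:NLS}
  -\Phi''+\mu^2\Phi=2\Phi^3, \qquad \Phi\in H^2_\Gamma .
\end{equation}
Here $H^2_\Gamma$ consists of the real functions which are $H^2$ on each
edge and obey the Neumann--Kirchhoff (NK) conditions: continuity, and zero
sum of outgoing derivatives at each vertex. The mass and the energy are
\[
  \cQ=\int_\Gamma \Phi^2\,dx, \qquad
  \cE=\int_\Gamma \big(\Phi'^2-\Phi^4\big)\,dx .
\]
A \emph{ground state} minimizes $\cE$ among continuous $H^1$ functions of
given mass.

Vertices of degree two are invisible to \eqref{eq:NLS}, and we erase them.
We also assume that $\Gamma$ is not a single segment or a circle; these two
graphs are dealt with in Remark~\ref{rem:trivial}. A bounded edge $e$, of
length $|e|$, is then a \emph{pendant} (one end has degree one), a
\emph{loop} (the ends coincide), or an \emph{internal edge}. Let $N$, or
$N_\pm$ for an internal edge, count the ends of other edges at the vertices
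where $e$ is attached. We define $m$ and $\rho_e$ by
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccc}
 & \text{pendant, } N\ge2 & \text{loop, } N\ge1
 & \text{internal edge, } N_\pm\ge2\\ \hline
 m & 1 & 2 & 2\\
 \rho_e & \frac{N-1}{N+1} & \frac{N-2}{N+2}
 & \sqrt{\frac{(N_--1)(N_+-1)}{(N_-+1)(N_++1)}}
\end{array}
\]
and put $\ell=|e|/m$. The following is the main theorem of Berkolaiko,
Marzuola and Pelinovsky \cite[Theorem 1.1]{BMP}, with a uniqueness
statement added.

\begin{theorem}\label{thm:main1}
Let $e$ be a bounded edge of $\Gamma$, and fix a sufficiently large
constant $C$. For all large $\mu$, equation \eqref{eq:NLS} has exactly one
solution $\Phi$ such that
\begin{enumerate}
\item $\Phi>0$ on $\Gamma$;
\item $\Phi$ has only one local maximum on $\Gamma$, which lies on $e$, and
  $\Phi$ is monotone from there to the ends of $e$;
\item $\|\Phi\|_{L^2(e)}\ge
  \big(1-C\ee^{-2\mu\ell}\big)\|\Phi\|_{L^2(\Gamma)}$.
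\end{enumerate}
\end{theorem}

We call $\Phi$ the \emph{state localized on $e$}. For loops and internal
edges $\ell$ is half the length, as in Theorems 3.3 and 3.5 of \cite{BMP}.
The introduction of \cite{BMP} calls $\ell$ the length in all cases, but
the exponent in (3) cannot be improved (Remark~\ref{rem:sharp}).

The second result compares states of equal mass on different edges.

\begin{theorem}\label{thm:main2}
Every large $q$ is the mass of a state localized on $e$, and any such state
has energy
\begin{equation}\label{eq:energy}
  \cE=-\frac{q^3}{3m^2}
  \Big[1-24\big(\rho_e+o(1)\big)\,\ee^{-2|e|q/m^2}\Big],
  \qquad q\to\infty .
\end{equation}
Consequently, among the edge-localized states of large mass $q$, one of
smallest energy is located as follows.
\begin{itemize}
\item[(i)] If there are pendants, it is on a longest pendant; ties go to
  the smallest $N$.
\item[(ii)] If there are no pendants but there are loops with $N=1$, it is
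  on a shortest such loop, provided that no loop with $N=2$ is shorter
  still.
\item[(iii)] If there are no pendants and no loops with $N=1$, but there
  are loops with $N=2$, it is on such a loop, provided that one of these
  loops is a longest bounded edge of $\Gamma$.
\item[(iv)] If there are no pendants and no loops with $N\le2$, it is on a
  longest bounded edge; ties go to the smallest $\rho_e$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:ground}
Suppose that $\Gamma$ contains a half-line and that $q$ is large. If
$\Gamma$ has a pendant or a loop with $N=1$, then a ground state of mass
$q$ exists. If $\Gamma$ has no pendants and no loops with $N\le2$, then no
edge-localized state of mass $q$ is a ground state.
\end{corollary}

\begin{remark}\label{rem:proviso}
Corollary~\ref{cor:ground} is \cite[Corollary 1.3]{BMP}. Rules (i)--(iv)
are stated for compact graphs in \cite[Theorem 1.2]{BMP}, without the
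provisos in (ii) and (iii). \emph{Without the provisos, both rules are
false}; see Section~\ref{sec:examples}. A loop with $N=2$ has $\rho_e=0$,
so its deviation from $-q^3/12$ lies entirely in the error term, and this
error can exceed the leading correction for a longer edge. We do not
determine the optimal edge in general when a proviso fails.
\end{remark}

The idea of matching a large solution on $e$ with a small one on the rest
of the graph comes from \cite{MP,BMP}. In \cite{BMP} the small solution is
analyzed through the scattering matrix and a reverse Sobolev inequality,
and the large one through elliptic functions. Energies are then compared by
differentiating in $\mu$. Closest to our argument is the work of Kairzhan
and Pelinovsky \cite{KP}, who construct multi-pulse states. From them we
take the use of vertex values as unknowns; the description of a bump by its
travel time is used there and in \cite{KMPX}. The leading term of
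\eqref{eq:T} also appears in \cite{KP}. However, \cite{KP} imports both of
its basic estimates from \cite[Theorem 2.9 and Lemma 2.12]{BMP}. For
general power nonlinearities, variational methods give solutions with their
maximum on a prescribed edge \cite{AST19,DDGS} and locate the peak of least
energy solutions \cite{KS}. Solutions peaked on pendants are constructed in
\cite{DGMP}.

Our proof is shorter for three reasons. First, once the maximum principle
bounds the small solution, its Neumann data follow from one integration by
parts on the adjacent edges. Second, the substitution $u=M\sech s$ makes
the bump a soliton run at variable speed, and all the integrals we need are
then expanded by elementary calculus. Third, the combination
$\cE+\cQ^3/(3m^2)$ is insensitive to first-order changes of the mass, so
that nothing has to be differentiated in $\mu$. In particular we neither
need nor reprove the smoothness and monotonicity of $\mu\mapsto\cQ$, on
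which the comparison in \cite{BMP} relies. The proofs of both theorems are
self-contained.

Section~\ref{sec:data} contains one lemma for each part of the graph. In
Section~\ref{sec:construct} we match the two parts and prove
Theorem~\ref{thm:main1}. Theorem~\ref{thm:main2} and its corollary are
proved in Section~\ref{sec:energy}, and the counterexamples are in
Section~\ref{sec:examples}.

\section{Dirichlet and Neumann data on the two parts of the graph}
\label{sec:data}

Let $\Gamma_\mu$ be $\Gamma$ with all lengths multiplied by $\mu$. Writing
$\Phi(x)=\mu u(\mu x)$ turns \eqref{eq:NLS} into
\begin{equation}\label{eq:u}
  -u''+u=2u^3 \quad\text{on } \Gamma_\mu .
\end{equation}
On each edge the quantity $h=u'^2-u^2+u^4$ is constant. We put $L=\mu\ell$
and let $\lambda$ be half the length of the shortest edge of $\Gamma_\mu$.
Thus $\lambda\le L$, and we assume $\lambda\ge1$. Constants $C,c>0$ and
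implied constants do not depend on $\mu$. Vectors carry the maximum norm.

\subsection{Small solutions on the remainder of the graph}

Let $\Gamma_\mu^c$ be the union of the closed edges other than $e$, and let
$B$ be the set of the one or two vertices it shares with $e$. Let $N_v$ be
the degree of $v\in B$ in $\Gamma^c_\mu$.

\begin{lemma}\label{lem:small}
For each $\vp=(p_v)\in[0,\frac13]^B$ there is exactly one continuous
solution $U=U_\vp\in H^2(\Gamma^c_\mu)$ of \eqref{eq:u} with
$0\le U\le\frac13$, equal to $p_v$ at $v\in B$, and satisfying the NK
conditions at the other vertices. Let $-F_v(\vp)$ be the sum of its
outgoing derivatives at $v\in B$. If $\vp,\tilde\vp\in[0,P]^B$ with
$P\le\frac13$, then
\begin{gather}
  \big|F_v(\vp)-F_v(\tilde\vp)-N_v(p_v-\tilde p_v)\big|
  \le C(\ee^{-\lambda}+P^2)\,|\vp-\tilde\vp|, \label{eq:flux}\\
  U\le P, \qquad \int_{\Gamma^c_\mu}U^2\le CP^2. \label{eq:size}
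\end{gather}
The quantities $F_v$ and $\int U^2$ are continuous in $(\mu,\vp)$. If all
$p_v>0$, then $U>0$ and $U$ has no local maximum outside $B$.
\end{lemma}

\begin{proof}
For $f\in L^2$, the equation $-w''+w=f$ with the given vertex conditions
has a unique solution, the minimizer of $\int(w'^2+w^2-2fw)$. The map
$f\mapsto w$ is $1$-Lipschitz in $L^2$. Testing the equation with
$(w-a)_+$ gives the maximum principle: if $a\ge0$ bounds $f$ and $\vp$ from
above, then $w\le a$. The same applies to $-w$. Hence, taking $f=2U^3$, we
get a map $U\mapsto w$ of the closed set $\{U\in L^2: 0\le U\le\frac13\}$
into itself, with Lipschitz constant $\frac23$. Its fixed point is $U_\vp$.
Pulled back to the unscaled graph, this contraction acts on a fixed set and
depends continuously on $(\mu,\vp)$. So the fixed point is continuous in
$L^2$, and then in $H^2$ by the equation.

The difference $z=U_\vp-U_{\tilde\vp}$ solves $-z''+z=g$ with
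$|g|\le\frac23|z|$, so the maximum principle gives
$\|z\|_\infty\le|\vp-\tilde\vp|$. Since $U_{\mathbf 0}=0$, we get $U\le P$,
and therefore $|g|\le6P^2|z|$. On the initial segment $[0,\lambda]$ of an
edge leaving $v$, integration by parts gives
\[
  z'(0)+z(0)\coth\lambda=\frac{z(\lambda)}{\sinh\lambda}
  +\int_0^\lambda g(t)\,\frac{\sinh(\lambda-t)}{\sinh\lambda}\,dt .
\]
Thus $|z'(0)+z(0)|\le C(\ee^{-\lambda}+P^2)\|z\|_\infty$. Summing over the
$N_v$ edge ends at $v$ proves \eqref{eq:flux}. Multiplying \eqref{eq:u} by
$U$ and integrating, we obtain
$\frac79\int U^2\le\int(U'^2+U^2-2U^4)=\sum_{v}p_vF_v\le CP^2$.

Finally, let all $p_v>0$. At a local extremum outside $B$ the outgoing
derivatives have one sign and sum to zero, so they all vanish. A zero of
$U$ would therefore spread, by uniqueness for the Cauchy problem, to a
whole component of $\Gamma^c_\mu$. But every component meets $B$. Hence
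$U>0$, and $U''=U(1-2U^2)>0$ rules out local maxima outside $B$.
\end{proof}

\subsection{Half of a bump}

We write $f=\cO_1(g)$ if both $|f|$ and the local Lipschitz constant of $f$
are at most $Cg$. In the next lemma the independent variables are $\log p$
and $\kappa$.

\begin{lemma}\label{lem:bump}
Let $\kappa$ range over a compact subset of $(0,\infty)$ and let $p>0$ be
small. The solution of $-u''+u=2u^3$ with $u(0)=p$ and $u'(0)=\kappa p$ has
$h=(\kappa^2-1)p^2+p^4$. It has positive derivative up to a time
$T=T(p,\kappa)$, at which it reaches a strict local maximum whose height
depends only on $h$. Moreover, $u(T-t)\le C\ee^{-ct}$ for $0\le t\le T$,
and
\begin{gather}
  T=\log\frac{4}{(1+\kappa)p}+\cO_1(p), \label{eq:T}\\
  \int_0^Tu^2\,dt=1-\frac h2\log\frac1p+\cO(p^2), \qquad
  \int_0^Tu^4\,dt=\frac23+\frac h2+\cO(p^3). \label{eq:moments}
\end{gather}
\end{lemma}

\begin{proof}
Let $M$ be the root of $M^4-M^2=h$ near $1$, and put $\beta=1-M^{-2}$. Then
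$M=1+\frac h2+\cO(p^4)$ and $\beta=h+\cO(p^4)$, and both $M-1$ and $\beta$
are $\cO_1(p^2)$. We have
\begin{equation}\label{eq:factor}
  u'^2=(M^2-u^2)(u^2+M^2-1).
\end{equation}
The second factor is positive at $u=p$, hence for all $u\ge p$. So $u$
increases until it reaches $M$, where $u''<0$. Substitute $u=M\sech s$,
with $s$ decreasing from $S$ to $0$, where $\cosh S=M/p$. By
\eqref{eq:factor}, $|ds/dt|=M\sigma$ with
$\sigma(s)=\sqrt{1+\beta\cosh^2s}$. Therefore
\begin{equation}\label{eq:subst}
  \int_0^Tu^k\,dt=M^{k-1}\int_0^S\frac{\sech^ks}{\sigma(s)}\,ds .
\end{equation}
The function $\sigma$ is monotone, and
\[
  \sigma(0)=1+\cO_1(p^2), \qquad
  \sigma(S)=\frac{\kappa}{\sqrt{M^2-p^2}}=\kappa+\cO_1(p^2), \qquad
  S=\log\frac2p+\cO_1(p^2).
\]
In particular $c\le\sigma\le C$, which gives the exponential bound on $u$.

For $k=2$ and $k=4$ we insert
$\sigma^{-1}=1-\frac\beta2\cosh^2s+\cO(\beta^2\cosh^4s)$ into
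\eqref{eq:subst}. The results are
\[
  M\Big(1-\frac\beta2S+\cO(p^2)\Big) \qquad\text{and}\qquad
  M^3\Big(\frac23-\frac\beta2+\cO(p^4S)\Big),
\]
which give \eqref{eq:moments}.

For $k=0$ we use
\[
  1-\frac1\sigma=\frac{\beta\cosh^2s}{\sigma(1+\sigma)}, \qquad
  \frac{d}{ds}\log(1+\sigma)=\frac{\beta\cosh s\,\sinh s}{\sigma(1+\sigma)} .
\]
Subtracting and integrating gives the exact formula
\[
  MT=S+\log\frac{1+\sigma(0)}{1+\sigma(S)}
  -\beta\int_0^S\frac{\ee^{-s}\cosh s}{\sigma(1+\sigma)}\,ds .
\]
Since $\cosh s\le M/p$, we have $\beta\cosh^2s=\cO_1(1)$ uniformly for
fixed $s\le S$. So the integrand is $\cO_1(1)$ and the integral is
$\cO_1(|\log p|)$. This proves \eqref{eq:T}, even with error
$\cO_1(p^2|\log p|)$.
\end{proof}

\section{Construction of the edge-localized states}
\label{sec:construct}

\subsection{Matching on a pendant, a loop, or an internal edge}

For $v\in B$ put $n_v=N_v/2$ if $e$ is a loop and $n_v=N_v$ otherwise, and
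let $\rho_v=(n_v-1)/(n_v+1)$. For an internal edge we label the two
vertices by $\pm$. Define $\vy^*=(y_v^*)$ by
\[
  y_v^*=L \quad\text{(pendant or loop)}, \qquad
  y_\pm^*=L\pm\frac14\log\frac{\rho_+}{\rho_-} \quad\text{(internal edge)}.
\]
In all cases $\rho_v\ee^{-2y_v^*}=\rho_e\ee^{-2L}$.

\begin{theorem}\label{thm:construct}
There is $\delta>0$ such that, for all large $\mu$, equation \eqref{eq:u}
has exactly one positive solution $u\in H^2_{\Gamma_\mu}$ which has a
single local maximum and satisfies $u\le\delta$ on $\Gamma^c_\mu$. On $e$
it consists of $m$ half-bumps from Lemma~\ref{lem:bump} with a common peak,
at distance $y_v^*+\cO(\ee^{-\lambda})$ from $v\in B$. The value of $h$ on
$e$ is
\begin{equation}\label{eq:h}
  h=16\big(\rho_e+\cO(\ee^{-\lambda})\big)\ee^{-2L}.
\end{equation}
Furthermore, $\int_{\Gamma^c_\mu}u^2=\cO(\ee^{-2L})$ and
\begin{equation}\label{eq:integrals}
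  \int_{\Gamma_\mu}u^2=m\Big(1-\frac{hL}{2}\Big)+\cO(\ee^{-2L}), \qquad
  \int_{\Gamma_\mu}u^4=m\Big(\frac23+\frac h2\Big)+\cO(\ee^{-3L}).
\end{equation}
The first integral in \eqref{eq:integrals} is continuous in $\mu$.
\end{theorem}

\begin{proof}
We take as unknown the vector $\vy=(y_v)$ defined by
\[
  u(v)=p_v=\frac{4}{n_v+1}\,\ee^{-y_v}, \qquad v\in B,
\]
and we put $P=\max_v p_v$ and $\eps=\ee^{-\lambda}+P$. Let $\Omega$ be the
set of $\vy$ such that $P\le\delta$ and, if $e$ is internal,
$|(y_+-y_+^*)-(y_--y_-^*)|\le2$. This set is closed, convex and independent
of $\mu$, and on it $p_v\ge cP$. The symbol $\cO_1$ now refers to the
variable $\vy$, with constants independent of the small number $\delta$.

\smallskip
\emph{The matching equations.} If $u=U_\vp$ on $\Gamma^c_\mu$, then the NK
condition at $v$ holds when $u$ enters $e$ with slope $F_v$, or with slope
$F_v/2$ at each end in the case of a loop. Write this slope as
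$\kappa_vp_v$. By \eqref{eq:flux} and $F_v(\mathbf 0)=0$, we have
$\kappa_v=n_v+\cO_1(\eps)$ on $\Omega$. By Lemma~\ref{lem:bump}, the
half-bump with data $(p_v,\kappa_v)$ has length and first integral
\begin{equation}\label{eq:Th}
  T_v=y_v+\cO_1(\eps), \qquad
  h_v=16\big(\rho_v+\cO_1(\eps)\big)\ee^{-2y_v}.
\end{equation}
The half-bumps fit together on $e$ exactly when
\begin{equation}\label{eq:match}
  T_v=L \quad\text{(pendant or loop)}, \qquad
  T_-+T_+=2L,\ \ h_-=h_+ \quad\text{(internal edge)}.
\end{equation}
For an internal edge $\rho_\pm\ge\frac13$. After taking logarithms in
$h_-=h_+$, the two equations become
\[
  y_++y_-=2L+\cO_1(\eps), \qquad
  y_+-y_-=\frac12\log\frac{\rho_+}{\rho_-}+\cO_1(\eps).
\]
So in all three cases \eqref{eq:match} is equivalent on $\Omega$ to
\begin{equation}\label{eq:fixed}
  \vy=\vy^*+R(\vy), \qquad R=\cO_1(\eps).
\end{equation}

\smallskip
\emph{Existence.} Fix $\delta$ so small that, for large $\mu$, the map $R$
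is bounded by $1$ and is $\frac12$-Lipschitz on $\Omega$. On the ball
$|\vy-\vy^*|\le1$ we have $P\le C\ee^{-L}$, so this ball lies in $\Omega$
for large $\mu$. By the contraction principle, \eqref{eq:fixed} has exactly
one solution in $\Omega$, and it depends continuously on $\mu$. Gluing the
half-bumps to $U_\vp$ gives a positive solution $u\in H^2_{\Gamma_\mu}$.
The peak is its only local maximum, because there is none in
$\Gamma^c_\mu\setminus B$ and $u$ increases from $B$ into $e$.

At the fixed point $c\ee^{-L}\le p_v\le C\ee^{-L}$. Hence
$\eps=\cO(\ee^{-\lambda})$ and $\vy=\vy^*+\cO(\ee^{-\lambda})$. Now
\eqref{eq:Th} gives the position of the peak and \eqref{eq:h}. By
\eqref{eq:size}, $\Gamma^c_\mu$ contributes $\cO(\ee^{-2L})$ to $\int u^2$
and $\cO(\ee^{-4L})$ to $\int u^4$. Adding \eqref{eq:moments} over the $m$
half-bumps gives \eqref{eq:integrals}. Continuity of $\int u^2$ follows
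from Lemma~\ref{lem:small} and \eqref{eq:subst}.

\smallskip
\emph{Uniqueness.} Let $u$ be any positive solution with a single local
maximum and $u\le\delta$ on $\Gamma^c_\mu$, and let $\vp$ be its values on
$B$. Then $u=U_\vp$ on $\Gamma^c_\mu$. It suffices to show that $\vy$ lies
in $\Omega$ and solves \eqref{eq:match}.

By the NK conditions, $u$ enters $e$ with the slopes described above.
Indeed, on a loop the two slopes have equal squares, since $h$ is constant,
and their sum $F_v$ is positive, so they are equal. On an internal edge,
evaluating $h$ at the two ends gives
$h=(n_\pm^2-1)p_\pm^2+\cO(\eps P^2)$. As $n_\pm\ge2$, the two numbers
\[
  (n_\pm^2-1)p_\pm^2=16\rho_e\ee^{-2L}\,\ee^{-2(y_\pm-y_\pm^*)}
\]
have ratio $1+\cO(\eps)$. So $\vy\in\Omega$ if $\delta$ was chosen small
enough.

Thus $u$ follows a half-bump from each attached end of $e$. On a loop or an
internal edge, $u$ rises from both ends, so it has a critical point in
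between. The first critical points seen from the two ends are local maxima,
so they coincide, and \eqref{eq:match} holds. On a pendant, $u'=0$ at the
tip, so $T_v\le L$. Here $n_v\ge2$ gives $h>0$, so by \eqref{eq:factor}
every critical point on $e$ has height $M$ and is a local maximum. Hence
the peak is the tip, and $T_v=L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

The solution of Theorem~\ref{thm:construct} has properties (1) and (2).
Property (3) holds because $\int_{\Gamma^c_\mu}u^2=\cO(\ee^{-2L})$ while
$\int_{\Gamma_\mu}u^2\to m$. This proves existence.

For uniqueness, let $u$ be the rescaling of any solution satisfying
(1)--(3), and let $M=\max u$. Then \eqref{eq:factor} holds on $e$. If
$M^2\ge2$, then $u'^2\ge M^2-u^2$, so $u$ can decrease from $M$ and stay
positive only over a distance at most $\pi/2$. This contradicts (2) for
large $\mu$. So $u$ is bounded independently of $\mu$. Hence so are $u''$
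and $u'$, since all edges have length at least $2$. By (3),
$\int_{\Gamma^c_\mu}u^2\le CL\ee^{-2L}\to0$. Together with the bound on
$u'$, this gives $\sup_{\Gamma^c_\mu}u\to0$, and
Theorem~\ref{thm:construct} applies. \qed

\begin{remark}\label{rem:sharp}
The constructed solution has $u(v)\ge c\ee^{-L}$ for $v\in B$. On
$\Gamma^c_\mu$ the functions $u$ and $u''$, and hence $u'$, are
$\cO(\ee^{-L})$. So $\int_{\Gamma^c_\mu}u^2\ge c\ee^{-2L}$, and the
exponent in (3) is optimal. Also, \eqref{eq:h} and \eqref{eq:integrals}
give
\[
  \cQ=m\mu-8m\rho_e\,\mu^2\ell\,\ee^{-2\mu\ell}+\cO(\mu\ee^{-2\mu\ell}),
\]
which recovers the mass expansions of \cite[Theorems 3.1, 3.3, 3.5]{BMP}.
\end{remark}

\begin{remark}\label{rem:trivial}
A solution with properties (1)--(3) also exists when $\Gamma$ is a segment
or a circle, where (3) is trivial. The half-period of the positive periodic
solutions of $-u''+u=2u^3$ is continuous in the amplitude. It tends to
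$\pi/\sqrt2$ at the equilibrium $1/\sqrt2$ and to infinity at the
homoclinic orbit, so it takes every large value. Use half a period on a
segment and a full period on a circle.
\end{remark}

\section{The edge-localized state of smallest energy}
\label{sec:energy}

\subsection{Proof of Theorem~\ref{thm:main2}}

By \eqref{eq:h} and \eqref{eq:integrals}, the mass is $\cQ=m\mu(1+\eta)$
with $\eta=\cO(L\ee^{-2L})$. It is continuous in $\mu$, so it takes every
large value $q$, and then $\mu=q/m+o(1)$.

Multiplying \eqref{eq:u} by $u$ and integrating gives
$\int(u'^2+u^2)=2\int u^4$. Hence $\cE=\mu^3\int(u^4-u^2)$, and
\eqref{eq:integrals} yields
\[
  \cE+\frac{\cQ^3}{3m^2}
  =m\mu^3\Big[\frac23+\frac h2-(1+\eta)+\frac{(1+\eta)^3}{3}
  +\cO(\ee^{-3L})\Big]
  =m\mu^3\Big[\frac h2+\cO(\ee^{-3L})\Big],
\]
because the terms constant and linear in $\eta$ cancel. Inserting
\eqref{eq:h} and $\mu=q/m+o(1)$ gives \eqref{eq:energy}.

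A pendant has $\cE\sim-q^3/3$, whereas any other edge has
$\cE\sim-q^3/12$. So pendants are best. Among edges with the same $m$, we
have to minimize
\[
  \big(\rho_e+o(1)\big)\,\ee^{-2|e|q/m^2}.
\]
Among edges with $\rho_e>0$ this selects the greatest length, and then the
smallest $\rho_e$. That proves (i) and (iv). Loops with $N=1$ have
$\rho_e=-\frac13$, so they beat every non-pendant edge with $\rho_e>0$, and
the shortest of them is best. A loop with $N=2$ has $\rho_e=0$. It loses to
any loop with $N=1$ which is not longer than itself, and it beats any
non-pendant edge with $\rho_e>0$ which is not longer than itself. That
proves (ii) and (iii). \qed

\subsection{Proof of Corollary~\ref{cor:ground}}

The soliton $\mu\sech(\mu x)$ of mass $q=2\mu$ on the line has energy
$-q^3/12$. Placing truncated solitons far out on a half-line shows that the
infimum of $\cE$ at mass $q$ is at most $-q^3/12$. By
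\cite[Corollary 3.4]{AST16}, on a graph with a half-line this infimum is
attained as soon as some function of mass $q$ has $\cE\le-q^3/12$. By
\eqref{eq:energy}, a pendant or a loop with $N=1$ supplies such a function.
If there are no pendants and no loops with $N\le2$, then every bounded edge
has $m=2$ and $\rho_e>0$, so every edge-localized state has $\cE>-q^3/12$.
\qed

\section{Examples: loops incident to two edges}
\label{sec:examples}

We show that neither proviso in Theorem~\ref{thm:main2} can be omitted. The
examples rest on identifying two points at which a symmetric solution takes
the same value, a device from \cite[Example 2.4]{AST15}.

Let $\Gamma_0$ be a graph with a loop $e_0$ of length $2$. Form $\Gamma$ by
identifying the two points of $e_0$ at distance $\frac12$ from its vertex.
This replaces $e_0$ by two parallel edges of length $\frac12$, followed by
a loop $e$ of length $1$ with $N=2$.

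The state localized on $e_0$ is symmetric about the midpoint of $e_0$, so
it defines a continuous function on $\Gamma$ with the same mass and energy.
At the new vertex its four outgoing derivatives cancel in pairs, so it
solves \eqref{eq:NLS} on $\Gamma$. It is positive and has a single local
maximum. By the exponential bound in Lemma~\ref{lem:bump} and by
\eqref{eq:size}, its rescaling tends to zero uniformly outside $e$. By the
uniqueness in Theorem~\ref{thm:construct}, it is the state localized on
$e$. Applying \eqref{eq:energy} on $\Gamma_0$, we find that the energy of
this state is
\begin{equation}\label{eq:pinched}
  \cE_e=-\frac{q^3}{12}
  \Big[1-24\big(\rho_{e_0}+o(1)\big)\ee^{-q}\Big].
\end{equation}

\begin{example}
Let $\Gamma_0$ be a dumbbell: the loop $e_0$ and a loop $f$ of length $4$,
joined by one edge. Then $\Gamma$ is compact, it has no pendants, and $f$
is its only loop with $N=1$. Since $\rho_{e_0}=\rho_f=-\frac13$, formulas
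\eqref{eq:pinched} and \eqref{eq:energy} give, for large $q$,
\[
  \cE_e=-\frac{q^3}{12}\Big[1+\big(8+o(1)\big)\ee^{-q}\Big]
  <-\frac{q^3}{12}\Big[1+\big(8+o(1)\big)\ee^{-2q}\Big]=\cE_f .
\]
So rule (ii) fails without its proviso.
\end{example}

\begin{example}
Let $\Gamma_0$ consist of two vertices joined by three edges of length $4$,
with $e_0$ attached at one of the vertices. Let $f$ be one of the three
edges. Then $\Gamma$ is compact, it has no pendants, and its only loop is
$e$, which has $N=2$. Since $\rho_{e_0}=\frac15$ and $\rho_f=1/\sqrt5$, we
have, for large $q$,
\[
  \cE_f=-\frac{q^3}{12}
  \Big[1-\Big(\frac{24}{\sqrt5}+o(1)\Big)\ee^{-2q}\Big]
  <-\frac{q^3}{12}\Big[1-\Big(\frac{24}{5}+o(1)\Big)\ee^{-q}\Big]=\cE_e .
\]
So rule (iii) fails without its proviso.
\end{example}

\end{document}
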